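\documentclass[12pt,fleqn]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\numberwithin{equation}{section}

\newcommand{\algb}{\mathfrak B}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\er}{\mathbb R}
\newcommand{\qu}{\mathbb Q}
\newcommand{\vf}{\varphi}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\cf}{{\rm cf}}
\newcommand{\de}{\,{\rm d}}

\begin{document}

\title{A short way to a connected compact $L$-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Plebanek's theorem that, if $\cf(\NN)=\omega_1$, some
connected Corson compact $L$-space $K$ supports a normal measure whose null sets are metrizable.
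The measure is the joint distribution of $\omega_1$ functions on a Cantor cube, and one argument
covers the Maharam types $\omega$ and $\omega_1$.
We also show directly that, for both types, $C(K)$ is not isomorphic to any $C(L)$ with $L$ zero-dimensional.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

An $L$-space is a regular space that is hereditarily Lindel\"of without being separable.
Kunen \cite{Ku81} found a compact one under CH by a measure-theoretic route.
His space $K$ is the support of a Radon probability measure $\mu$ for which

\begin{enumerate}[\bf M.1]
\item points are null;
\item Borel sets of positive measure have nonempty interior;
\item closed null sets are metrizable.
\end{enumerate}

Let us recall why this suffices. If $B$ is Borel then $\overline{B}\sm B$ has empty interior, so it is null by M.2.
A null Borel set therefore has null closure, and by M.3 it is metrizable and second countable.
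Countable sets are null by M.1, so none of them is dense.
Given a family of open sets, inner regularity provides countably many members that cover its union up to a null Borel set.
That set is second countable, so countably many further members cover it.
Thus $K$ is an $L$-space.

\begin{definition}
A Radon measure on a compact space is called {\em normal} when it satisfies M.2.
\end{definition}

Kunen and van Mill \cite{KM95} weakened CH to the assumption $\cf(\NN)=\omega_1$ on the Lebesgue null ideal.
Kunen's space is zero-dimensional, and it was long unknown whether a connected compactum can support
a normal measure at all, see Fishel and Papert \cite{FP64}.
Plebanek gave a ZFC example in \cite{Pl15}, and later combined the two lines of work as follows
\cite[Theorem 1.2]{Pl20}.

\begin{theorem}[Plebanek]\label{main}
Let $\cf(\NN)=\omega_1$ and $\kappa\in\{\omega,\omega_1\}$.
There are a compact space $K$ and a Radon probability measure $\mu$ on $K$, of Maharam type $\kappa$, such that

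\begin{enumerate}[(i)]
\item $K$ is connected;
\item $\mu$ is normal and its support is $K$;
\item all $\mu$-null Borel subsets of $K$ are metrizable;
\item $K$ is Corson compact and is an $L$-space.
\end{enumerate}
\end{theorem}

The proof in \cite{Pl20} builds an inverse system of compacta carrying measures.
At every stage the null sets and the sets of positive measure of the current space are listed anew,
and a bookkeeping function returns to them later.
Each of the two Maharam types has its own way of extending the measure.

In this note the measure space is fixed from the start: it is the Cantor cube $2^\kappa$.
The set-theoretic assumption is used once, to choose a sequence of sets $D_\beta\sub 2^\kappa$, $\beta<\omega_1$.
On each $D_\beta$ we place a function $f_\beta$, and $K$ is the support of their joint distribution.
Lusin's theorem then lets us read M.2 and M.3 off the sets $D_\beta$.
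No measure has to be extended or passed through a limit, and there is no bookkeeping.
Strict positivity holds by definition, and the Maharam type is inherited from the cube.
The proof uses textbook facts only.

Several ingredients come from earlier work.
Our space has the same shape as Plebanek's: each new coordinate erects a cylinder over a closed set.
Filling that cylinder by means of a rational-valued function is his device for the countable type,
see \cite[Lemma 3.1]{Pl20}; here it serves for both types.
Zero-dimensional relatives of Kunen's space have been obtained from algebras of subsets of a Cantor cube,
for instance by Borodulin-Nadzieja and Plebanek \cite[Section 3]{BNP} and by Plebanek \cite{Pl19}.
In \cite{BNP} one also passes to the support of a measure, and the relation $\sub^*$ used there
is a two-valued counterpart of our appeal to Lusin's theorem.

The last section is not needed for Theorem \ref{main}. It gives a direct proof of the application to Banach spaces
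found in \cite{Pl20}, and settles the case $\kappa=\omega$, which was left open there.

\section{Preliminaries}

\subsection{Compact spaces and measures}\label{csm}
The {\em support} of a Radon measure is the complement of the largest open null set.
A continuous map between compacta sends the support of a measure onto the support of its image.
The {\em Maharam type} is the density of the measure algebra in its usual metric.
A compact space is {\em Corson compact} if it has a copy in some $\er^\Gamma$ all of whose points are countably supported.

For $\beta\le\omega_1$ let $\pi_\beta:[0,1]^{\omega_1}\to[0,1]^\beta$ be the projection; $[0,1]^0$ is a single point.
The {\em Baire sets} of $[0,1]^{\omega_1}$ or of $2^\kappa$ are the members of the product $\sigma$-algebra.
Each of them depends on countably many coordinates.

If $\mu$ is a finite Radon measure on $[0,1]^{\omega_1}$ then
{\em every closed set $C$ is contained in a Baire set of the same measure}.
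Indeed, $\mu$ is outer regular, and between $C$ and any open superset there is a finite union of open boxes.
By inner regularity, every Borel set is then equal to a Baire set modulo a null set.

\subsection{The Cantor cube}\label{cube}
From now on $\kappa\in\{\omega,\omega_1\}$ is fixed, $\Omega=2^\kappa$, and $\lambda$ is the usual product measure on the Baire
subsets of $\Omega$, which we call measurable. It is atomless and of type $\kappa$.
Null and nonnull subsets of $\Omega$ are understood to be measurable.
Lusin's theorem applies to measurable maps from $\Omega$ into metrizable compacta,
as such maps depend on countably many coordinates.

The {\em distribution} of a measurable map $\Phi$ from $\Omega$ into a metrizable compactum,
or into $[0,1]^{\omega_1}$ with its Baire sets, is the Radon measure $\mu$ representing the functional
$u\mapsto\int u\circ\Phi\de\lambda$. It satisfies $\mu(Z)=\lambda(\Phi^{-1}[Z])$ for all Baire sets $Z$.

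Note that {\em any nonnull sets $A_n\sub\Omega$, $n<\omega$, have pairwise disjoint nonnull subsets}.
To get them, choose $B_n\sub A_n$ with $0<\lambda(B_{n+1})\le\lambda(B_n)/3$ and take $B_n\sm\bigcup_{m>n}B_m$.

\subsection{The null ideal}
The equality $\cf(\NN)=\omega_1$ says that some $\omega_1$ null subsets of $[0,1]$, equivalently of $2^\omega$,
are cofinal under inclusion among all null sets.
The next lemma is essentially due to Cicho\'n, Kamburelis and Pawlikowski \cite{CKP85}, whose theorem is also quoted in \cite{Pl20}.
We include the known argument for completeness.

\begin{lemma}\label{ckp}
If $\cf(\NN)=\omega_1$ then there are nonnull sets $D_\beta\sub\Omega$, $\beta<\omega_1$, such that

\begin{enumerate}[(a)]
\item every nonnull set contains some $D_\beta$;
\item every null set meets $D_\beta$ for only countably many $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
It is enough to find a cofinal family $\{N_\xi:\xi<\omega_1\}$ of null sets and nonnull sets $C_\beta$, $\beta<\omega_1$,
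satisfying (a), for then we can put $D_\beta=C_\beta\sm\bigcup_{\xi<\beta}N_\xi$.

For $\kappa=\omega$ the sets $N_\xi$ are given. Let $P_\xi$ be the support of the restriction of $\lambda$ to some nonnull closed
set missing $N_\xi$, and let $Q$ be the countable subgroup of $2^\omega$ formed by the eventually zero sequences.
As the sets $C_\beta$ take all nonempty sets $(P_\xi\cap V)+q$ with $\xi<\omega_1$, $V$ clopen and $q\in Q$; they are nonnull.
Every nonnull set contains a closed nonnull set $A$. By the zero-one law $\lambda(A+Q)=1$, so $A+Q$ contains some $P_\xi$.
The Baire category theorem in $P_\xi$ gives $V$ and $q$ with $\emptyset\neq P_\xi\cap V\sub A+q$, so $A$ contains some $C_\beta$.

For $\kappa=\omega_1$, pull back such families from all the cubes $2^\gamma$, $\omega\le\gamma<\omega_1$.
This works because every measurable set is pulled back from one of these cubes.
\end{proof}

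\section{A connected $L$-space}

Every coordinate of our space is produced by the following lemma.

\begin{lemma}\label{basic}
Let $g$ be a measurable map from $\Omega$ into a metrizable compactum $M$, and let $D\sub\Omega$ be nonnull.
There are a nonempty set $H\sub g[D]$ and a measurable $f:\Omega\to[0,1]$, vanishing outside $D$, such that
the support $S$ of the distribution of $(g,f)$ satisfies
\[ S\cap \big(M\times(0,1]\big)=H\times(0,1].\]
\end{lemma}

\begin{proof}
By Lusin's theorem there is a nonnull compact set $F\sub D$ such that $g|F$ is continuous.
Let $H$ be the support of the image of $\lambda|F$ under $g$. It is nonempty, and $H\sub g[F]$ since $g[F]$ is compact.

Let $\UU$ consist of those members of a countable base of $M$ that meet $H$.
By \ref{cube} there are pairwise disjoint nonnull sets
\[ E_{U,q}\sub F\cap g^{-1}[U]\qquad (U\in\UU,\ q\in\qu\cap(0,1]).\]
Put $f=q$ on $E_{U,q}$ and $f=0$ elsewhere.
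The distribution of $(g,f)$ is positive on each such $U\times\{q\}$, so $H\times(0,1]\sub S$.
The open set $(M\sm H)\times(0,1]$ misses $S$, because its preimage lies in the null set $F\sm g^{-1}[H]$.
\end{proof}

\begin{construction}\label{construction}
Take the sets $D_\beta$ from Lemma \ref{ckp}.
Recursively for $\beta<\omega_1$, let $f_\beta$ and $H_\beta$ be given by Lemma \ref{basic} applied to $D_\beta$ and the map
\[ \Phi_\beta=(f_\alpha)_{\alpha<\beta}:\Omega\to[0,1]^\beta.\]
Let $\mu$ be the distribution of $\Phi=(f_\beta)_{\beta<\omega_1}$, and let $K\sub[0,1]^{\omega_1}$ be its support.
\end{construction}

Write $W_\beta=\{x\in K:x_\beta>0\}$; this is an open subset of $K$.
As $\pi_{\beta+1}[K]$ is the support of the distribution of $(\Phi_\beta,f_\beta)$, we have
\begin{equation}\label{key}
\pi_{\beta+1}[W_\beta]=H_\beta\times(0,1],\qquad \emptyset\neq H_\beta\sub\Phi_\beta[D_\beta].
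\end{equation}
In particular $W_\beta\neq\emptyset$, and so $\lambda(\{f_\beta>0\})=\mu(W_\beta)>0$.

\begin{proof}[Proof of Theorem \ref{main}]
We check that $K$ and $\mu$ are as required.
\medskip

\noindent{\sc Maharam type.}
By \ref{csm}, the map $Z\mapsto\Phi^{-1}[Z]$ on Baire sets induces a measure-preserving embedding of
the measure algebra of $\mu$ into that of $\lambda$.
Given a measurable $A\sub\Omega$, take a maximal disjoint family of sets $\{f_\beta>0\}$ contained in $A$.
It is countable, so its union is the preimage of a Baire set.
Since $\{f_\beta>0\}\sub D_\beta$ for every $\beta$, maximality and \ref{ckp}(a) show that the rest of $A$ is null.
The embedding is therefore onto. Hence $\mu$ has type $\kappa$ and is atomless, which gives M.1.
\medskip

\noindent{\sc Normality.}
A Borel subset of $K$ of positive measure contains a closed set $C$ of positive measure.
Take a Baire set $Z\supseteq C$ with $\mu(Z\sm C)=0$.
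By \ref{ckp}(a), for some $\beta$ we have $\{f_\beta>0\}\sub D_\beta\sub\Phi^{-1}[Z]$, so $\mu(W_\beta\sm Z)=0$.
Then $W_\beta\sm C$ is null and open in $K$, hence empty. Thus $\emptyset\neq W_\beta\sub C$, and M.2 holds.
\medskip

\noindent{\sc Null sets.}
Let $C\sub K$ be closed and null, and take a null Baire set $Z\supseteq C$.
By \ref{ckp}(b) there is $\gamma<\omega_1$ such that $Z$ depends on coordinates below $\gamma$
and $\Phi[D_\beta]\cap Z=\emptyset$ for all $\beta\ge\gamma$.
By \eqref{key}, each point of $W_\beta$ agrees below $\beta$ with a point of $\Phi[D_\beta]$, so
$W_\beta\cap Z=\emptyset$ for $\beta\ge\gamma$.
In other words, all points of $C$ vanish from $\gamma$ on. Hence $C$ embeds into $[0,1]^\gamma$, and M.3 holds.
Taking singletons for $C$, we also see that $K$ is Corson compact.
\medskip

\noindent{\sc Connectedness.}
We show that for each $\gamma<\omega_1$ every fibre $X$ of $\pi_\gamma|K$ is connected; for $\gamma=0$ the fibre is $K$.
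Suppose that $X$ is the union of disjoint nonempty closed sets $A$ and $B$.
Let $\delta\le\omega_1$ be least with $\pi_\delta[A]\cap\pi_\delta[B]=\emptyset$.
Then $\delta>\gamma$, and $\delta$ is not a limit ordinal, by compactness of $A\times B$.
So $\delta=\beta+1$ with $\beta\ge\gamma$, and some $a\in A$ and $b\in B$ agree below $\beta$.
Since $a_\beta\neq b_\beta$, one of these points is in $W_\beta$.
By \eqref{key} the segment $\{\pi_\beta(a)\}\times[0,1]$ lies in the closed set $\pi_\delta[K]$,
and therefore in $\pi_\delta[X]$, as $\beta\ge\gamma$.
The disjoint closed sets $\pi_\delta[A]$ and $\pi_\delta[B]$ cover this segment and both meet it, which is impossible.
\medskip

As explained in Section \ref{intro}, M.1--M.3 imply that $K$ is an $L$-space whose null Borel sets are metrizable.
\end{proof}

\section{On the Banach space $C(K)$}

Compact spaces $K$ for which $C(K)$ is not isomorphic to any $C(L)$ with $L$ zero-dimensional were constructed by
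Koszmider \cite{Ko04} and by Avil\'es and Koszmider \cite{AK13}.
Plebanek \cite[Theorem 4.3]{Pl20} showed that his space with a measure of type $\omega_1$ is another example,
using the main result of \cite{Pl13} and a theorem of Rosenthal. He left undecided the space with a measure of type $\omega$.

The ZFC theorem below applies to Construction \ref{construction} for both values of $\kappa$,
and equally to both spaces of \cite{Pl20}.
The relevance of connected fibres was noticed in \cite[Theorem 3.4]{Pl20}, and,
as in \cite{Pl13}, we study an isomorphism $T$ through the measures $T^*\delta_x$ and their variations.

\begin{theorem}\label{final}
Let $K\sub[0,1]^{\omega_1}$ be a nonmetrizable, hereditarily Lindel\"of compact set such that
$\pi_\gamma|K$ has connected fibres for every $\gamma<\omega_1$.
If $L$ is compact and zero-dimensional then $C(K)$ and $C(L)$ are not isomorphic.
\end{theorem}

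\begin{proof}
Every family of lower semicontinuous functions on $K$ has a countable subfamily with the same pointwise supremum.
To see this, apply the Lindel\"of property, for each rational $r$, to the open sets $\{u>r\}$ with $u$ in the family.
Each continuous function on $K$ depends on countably many coordinates, so the same is true of any supremum of continuous functions.

Suppose that $T:C(L)\to C(K)$ is a surjective isomorphism. For $x\in K$ let $\nu_x=T^*\delta_x$, a signed measure on $L$.
If $U\sub L$ is clopen then
\[ \nu_x(U)=T\chi_U(x),\qquad |\nu_x|(U)=\sup\{Tg(x): g\in C(L),\ |g|\le\chi_U\}.\]
Both functions of $x$ are thus lower semicontinuous and depend on countably many coordinates.
For a finite clopen partition $\PP$ of $L$ put
\[ h_\PP(x)=\sum_{\{U,V\}\sub\PP,\ U\neq V}|\nu_x|(U)\cdot|\nu_x|(V),\]
and let $h=\sup_\PP h_\PP$. Every $h_\PP$ is lower semicontinuous, and $h\le\|T\|^2$.

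There are a countable algebra $\algb$ of clopen subsets of $L$ and $\gamma<\omega_1$ such that

\begin{enumerate}[(a)]
\item $h=\sup\{h_\PP:\PP\sub\algb\}$;
\item for $U\in\algb$, the numbers $\nu_x(U)$ and $|\nu_x|(U)$ depend only on $\pi_\gamma(x)$;
\item for $u\in C([0,1]^\gamma)$, the function $T^{-1}(u\circ\pi_\gamma|K)$ is in the closed linear span of $\{\chi_U:U\in\algb\}$.
\end{enumerate}

Indeed, start from an algebra satisfying (a), and alternately enlarge $\gamma$ to get (b) and $\algb$ to get (c).
The latter is possible since $C([0,1]^\gamma)$ is separable and $L$ is zero-dimensional.
After $\omega$ steps take unions; (c) survives by the Stone--Weierstrass theorem.

The space $C(L)$ is nonseparable, so $L$ is nonmetrizable and $\algb$ fails to separate some points $y\neq y'$.
Choose a clopen set $A$ with $y\in A$, $y'\notin A$.
Write $P=\bigcap\{U\in\algb:y\in U\}$ as the intersection of a decreasing sequence of sets $U_n\in\algb$; note that $y,y'\in P$.
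The continuous functions $\vf_n=T\chi_{U_n\cap A}$ are uniformly bounded and converge pointwise to $\vf(x)=\nu_x(P\cap A)$.
\medskip

\noindent{\sc Claim.} The function $\vf$ is constant on every fibre $X$ of $\pi_\gamma|K$.
\medskip

We have $|\vf_n(x)-\vf(x)|\le|\nu_x|(U_n\sm P)$. This bound tends to $0$ and, by (b), is the same for all $x\in X$.
Hence $\vf|X$ is continuous.
If $\PP\sub\algb$ then $P$ lies in one member of $\PP$, and splitting that member by $A$ shows that
\[ h(x)\ge h_\PP(x)+|\nu_x|(P\cap A)\cdot|\nu_x|(P\sm A).\]
By (a) the last product is zero, so $\vf(x)$ equals $0$ or $\nu_x(P)$.
By (b), $\nu_x(P)$ is the same for all $x\in X$. So $\vf|X$ takes at most two values, and the Claim follows as $X$ is connected.
\medskip

We can now write $\vf=\psi\circ\pi_\gamma$ with $\psi:\pi_\gamma[K]\to\er$. The function $\psi$ is Borel.
Indeed, for open $G\sub\er$ the set $\vf^{-1}[G]$ is $\sigma$-compact, as $\vf$ is a pointwise limit of a sequence of continuous functions,
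and therefore so is its projection $\psi^{-1}[G]$.

Let $\tau$ be the signed measure on $K$ such that $\int Tg\de\tau=g(y)-g(y')$ for all $g\in C(L)$.
By (c), the image of $\tau$ under $\pi_\gamma$ is zero. Consequently,
\[ 0=\int\psi\circ\pi_\gamma\de\tau=\lim_n\int\vf_n\de\tau=\lim_n\big(\chi_{U_n\cap A}(y)-\chi_{U_n\cap A}(y')\big)=1,\]
a contradiction.
\end{proof}

\end{document}
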